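\documentclass[aps,pre,onecolumn,amsmath,amssymb]{revtex4-2}
\begin{document}

\title{Magnetization process, bipartite entanglement and exact one-quarter plateau
of the spin-1/2 XXZ tetrahedral chain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Exact ground states are obtained for the fully quantum spin-1/2 tetrahedral chain in a
longitudinal field, with a Heisenberg intra-rung coupling $J$ and an XXZ inter-rung coupling
whose longitudinal and transverse parts are $J_1$ and $\lambda J_1$. The model connects the
exactly solved Ising-Heisenberg chain ($\lambda=0$) with the Heisenberg chain ($\lambda=1$).
In both limits the only known intermediate plateau lies at one-half of saturation. For all
$0<\lambda\le 1/4$ we prove that a further plateau appears at one-quarter of saturation whenever
$4\lambda\le J/J_1<\kappa$, where $\kappa>1$ solves $4\kappa^2(\kappa-1)=\lambda^2(5\kappa-3)$.
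It belongs to a period-four crystal of singlets and entangled three-rung clusters, whose wave
function, upper critical field and concurrences are found in closed form. The Ising-Heisenberg
ground states remain exact at all fields if and only if $J\ge\kappa J_1$. For any $J>0$ and
sufficiently small $\lambda$ we determine the ground state at every field and prove that no
other phase intervenes.
\end{abstract}

\maketitle

\section{Introduction}

Frustrated quantum magnets whose ground states can be found exactly are rare, and they are
valuable as tests of approximate theories of magnetization plateaux. Solvability is often gained
by replacing some Heisenberg bonds with Ising bonds. One then has to ask which predictions
survive when the discarded transverse exchange is restored.

The spin-$\frac12$ tetrahedral chain, or fully frustrated two-leg ladder, is well suited to this
question, because the total spin of each rung is conserved \cite{gelf,xian}. Its Heisenberg
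version has exact plateau states if the intra-rung coupling $J$ is at least twice the inter-rung
coupling $J_1$ \cite{mila,hmt,chan}. For smaller $J$, the phase diagram is due to Honecker, Mila
and Troyer \cite{hmt}. It rests on the observation, checked numerically for up to twelve rungs,
that a ground state either has a triplet on every rung or is a product of singlets and polarized
triplets. Stre\v{c}ka, Rojas, Verkholyak and Lyra \cite{srvl} solved exactly the version with
Ising inter-rung bonds. They found four ground states, all obeying the same rule, and noted that
the two phase diagrams agree for $J_1/J\le1/2$. The only intermediate plateau found in either
model is at one-half of saturation.

Later work has treated the thermodynamics \cite{hone16} and phase separation \cite{alme} of the
frustrated Heisenberg ladder. One-quarter plateaux have been obtained for larger rungs, namely in
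the spin-1 ladder \cite{smm} and the four-leg tube \cite{zosh}, where they correspond to products
of single-rung states. Plateaux formed by longer clusters between singlets are known from the
orthogonal-dimer chain \cite{schu}. Closest in aim to the present work are the expansions about
the Ising-Heisenberg diamond and orthogonal-dimer chains \cite{derz,verk}, which restore the
transverse exchange to a finite order of perturbation theory.

The goal of this paper is to extend the exact ground-state solution of Ref.~\cite{srvl} to a
nonzero transverse inter-rung exchange, without any truncation. We will show that the rule above
fails between the two limits studied so far. An arbitrarily weak transverse exchange creates a
fifth phase, which carries a one-quarter plateau.

Section~\ref{sec:model} defines the model and derives explicit lower bounds on its energy.
Section~\ref{sec:small} gives two sharper estimates for weak transverse exchange. The phase
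diagram, magnetization process, entanglement and residual entropy are deduced in
Sec.~\ref{sec:res}. Section~\ref{sec:comp} compares them with the two limiting models, and
Sec.~\ref{sec:conc} concludes.

\section{XXZ tetrahedral chain}
\label{sec:model}

Consider a ring of $N$ rungs, each carrying two spins-$\frac12$ with the total spin
$\hat{\mathbf S}_i=\hat{\boldsymbol\sigma}_{1,i}+\hat{\boldsymbol\sigma}_{2,i}$. The Hamiltonian is
\begin{equation}
\hat{\cal H}=\sum_{i=1}^N\Big\{J\,\hat{\boldsymbol\sigma}_{1,i}\cdot\hat{\boldsymbol\sigma}_{2,i}
+J_1\big[\hat S_i^z\hat S_{i+1}^z+\lambda(\hat S_i^x\hat S_{i+1}^x+\hat S_i^y\hat S_{i+1}^y)\big]
-h\hat S_i^z\Big\},
\label{ham}
\end{equation}
with $J,J_1>0$ and $h\ge0$. The values $\lambda=0$ and $1$ give the two models compared in
Ref.~\cite{srvl}. Unless stated otherwise, $J_1=1$ and $0<\lambda\le1/4$. We drop the constant
$-3NJ/4$ and let $N\to\infty$ through multiples of four.

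Each rung is either a singlet, which decouples from its neighbors, or a triplet, which costs the
energy $J$. The singlets cut the ring into \emph{fragments}, each made of $n\ge0$ triplets
followed by one singlet. The triplets of a fragment form the open spin-1 chain
\begin{equation}
\hat H_n=\sum_{i=1}^{n-1}\big[\hat S_i^z\hat S_{i+1}^z
+\lambda(\hat S_i^x\hat S_{i+1}^x+\hat S_i^y\hat S_{i+1}^y)\big].
\label{hn}
\end{equation}
Let $E_n(M)$ be its lowest energy at magnetization $M$, and put $E_n=\min_ME_n(M)$ and
$e=\lim E_n/n$, with $E_0=E_1=0$. We use the basis $|s_1\dots s_n\rangle$, $s_i\in\{+,0,-\}$.
After every second spin is rotated by $\pi$ about the $z$ axis, all nonzero off-diagonal elements
of $\hat H_n$ equal $-\lambda$. They describe \emph{pair hops} $(00)\leftrightarrow(\pm\mp)$ and
\emph{exchange hops} $(\pm0)\leftrightarrow(0\pm)$. A bond in the state $(\pm\mp)$ will be called
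a N\'eel bond.

A state with the energy $\varepsilon$ per rung attains the ground-state energy per rung if the
excess energy
\begin{equation}
\Omega(n,M)=E_n(M)+nJ-hM-(n+1)\varepsilon
\label{excess}
\end{equation}
is non-negative for every fragment. The sector without singlets is included in this criterion,
since its energy differs from that of a fragment with $n=N$ by a bounded amount. The difficulty
is that $E_n(M)$ must be controlled for all $n$ and $M$, although no solution of the chain
(\ref{hn}) is known.

We begin with the trimer, $n=3$. Direct substitution shows that, in the unrotated basis,
\begin{equation}
|\chi_+\rangle={\cal N}^{-1/2}\Big[|{+}{-}{+}\rangle-u\big(|00{+}\rangle+|{+}00\rangle\big)
+v\big(|{-}{+}{+}\rangle+|{+}{+}{-}\rangle+2|0{+}0\rangle\big)\Big]
\label{chi}
\end{equation}
is an eigenvector of $\hat H_3$ with the energy $-2\kappa$, provided that
\begin{equation}
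4\kappa^2(\kappa-1)=\lambda^2(5\kappa-3),\qquad
u=\frac{\kappa-1}{\lambda},\qquad v=\frac{\lambda u}{2\kappa},\qquad {\cal N}=1+2u^2+6v^2 .
\label{cubic}
\end{equation}
We take the root larger than one,
\begin{equation}
\kappa=\frac13+\frac{2R}{3}\cos\Big(\frac13\arccos\frac{2-9\lambda^2}{2R^3}\Big)
=1+\frac{\lambda^2}{2}+\frac{\lambda^4}{8}+O(\lambda^6),\qquad R=\sqrt{1+\tfrac{15}{4}\lambda^2}.
\label{kappa}
\end{equation}
All amplitudes are then positive in the rotated basis, so $|\chi_+\rangle$ is the lowest state
with $M=1$ by the Perron-Frobenius theorem. The function $(5\kappa-3)/(4\kappa^2)$ never exceeds
$25/48$, and it is at least $1/2$ for $1\le\kappa\le3/2$. Therefore
\begin{equation}
\tfrac12\lambda^2\le\kappa-1\le\tfrac{25}{48}\lambda^2,\qquad
\tfrac12\lambda\le u\le\tfrac{25}{48}\lambda,\qquad v\le u/8 .
\label{kb}
\end{equation}
An end spin of the trimer takes the values $+,0,-$ with the probabilities
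\begin{equation}
p_+=\frac{1+u^2+v^2}{\cal N},\qquad p_0=\frac{u^2+4v^2}{\cal N},\qquad p_-=\frac{v^2}{\cal N},
\label{prob}
\end{equation}
and Eq.~(\ref{kb}) gives $\frac12>p_0\ge u^2/(1+2.1u^2)\ge0.24\lambda^2$.

The other levels of the trimer are well separated. The lowest one with $M=0$ is
$-\frac12(1+\sqrt{1+24\lambda^2})>-1.3$. Deleting $|{+}{-}{+}\rangle$ from the $M=1$ block leaves a
matrix bounded below by $-2\lambda$, so the second level of this block is at least $-2\lambda$ by
interlacing. The same bound holds for $|M|\ge2$. Thus $E_3=-2\kappa$, and $|\chi_+\rangle$ and its
spin-reversed partner $|\chi_-\rangle$ lie at least $0.7$ below all other states.

Next, we bound the energy of odd fragments by sharpening Anderson's cluster decomposition
\cite{ande}. On five sites, let $P$ and $P'$ project onto the doublet $|\chi_\pm\rangle$ of the
sites 1--3 and 3--5, respectively. Any two projectors satisfy $\|P+P'\|\le1+\|PP'\|$, so
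\begin{equation}
\hat H_5\ge-4\kappa+0.7\,(2-P-P')\ge-4\kappa+0.7\,(1-\|PP'\|).
\end{equation}
Separate the shared site by writing $|\chi_a\rangle=\sum_s|l^a_s\rangle|s\rangle$ on the left and
$|\chi_a\rangle=\sum_s|s\rangle|r^a_s\rangle$ on the right, with $a=\pm1$. Both $|l_s^a\rangle$
and $|r_s^a\rangle$ have the squared norm $p_{a\cdot s}$. The overlap of $|\chi_a\rangle|r\rangle$
with $|l\rangle|\chi_b\rangle$ is $\sum_s\langle l^a_s|l\rangle\langle r|r^b_s\rangle$, and only
$s=a+b-M$ contributes at total magnetization $M$. The $(a,b)$ block of $PP'$ therefore has the
norm $(p_{a\cdot s}\,p_{b\cdot s})^{1/2}$, and it vanishes if $|s|>1$.

For $|M|=1$ these norms form a $2\times2$ matrix with the diagonal elements $p_+,0$ and the
off-diagonal elements $\sqrt{p_+p_-}$. Its norm is at most $p_++p_-$. For any other $M$, each row
and column contains at most one nonzero block, of norm $p_0$ or $p_-$. Hence $\|PP'\|\le1-p_0$
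and $E_5\ge-4\kappa+\lambda^2/6$. The bonds of an odd chain can be divided among
$\lfloor(n-1)/4\rfloor$ five-site clusters and at most one trimer, which yields
\begin{equation}
E_n\ge-(n-1)\kappa+(n-3)\frac{\lambda^2}{24}\qquad(n\ge3\ \mbox{odd}).
\label{odd}
\end{equation}

This bound will be used for odd $n$ and $M=1$. For every other pair $(n,M)$ with $n\ge2$, we
will prove that
\begin{equation}
E_n(M)-h(M-1)\ge-(n-1)(1+\eta),\qquad \eta=\tfrac49\lambda^2,\qquad
1\le h\le2-\tfrac{10}{3}\lambda .
\label{rest}
\end{equation}
The method is a variant of the local-energy bound \cite{bart}. The diagonal part of
$\hat G=\hat H_n-h(\sum_i\hat S_i^z-1)+(n-1)(1+\eta)$ is
\begin{equation}
\sum_{i=1}^{n-1}\Big[1+\eta+s_is_{i+1}-\frac h2(s_i+s_{i+1})\Big]+\frac h2(1-s_1)+\frac h2(1-s_n).
\label{diag}
\end{equation}
If a hop connects two configurations with the amplitudes $\psi$ and $\psi'$, then
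$2\lambda|\psi\psi'|\le D|\psi|^2+(\lambda^2/D)|\psi'|^2$ for any $D>0$. We thus obtain a diagonal
lower bound on $\hat G$ by deleting each hop and subtracting the \emph{costs} $D$ and
$\lambda^2/D$ from the two diagonal elements.

An exchange hop is given the cost $\lambda$ on both sides. For a pair hop, let $a$ be the outer
neighbor of the spin $+$ of the N\'eel bond, and $c$ the outer neighbor of its spin $-$. We choose
\begin{equation}
\big(\mbox{cost to }00,\ \mbox{cost to the N\'eel bond}\big)=
\begin{cases}
(9/4,\ \eta) & \mbox{if } a=-,\ c=+,\\
(\lambda^2,\ 1) & \mbox{if } c=-,\\
(1/2,\ 2\lambda^2) & \mbox{otherwise,}
\end{cases}
\label{cost}
\end{equation}
where a missing neighbor counts as neither $+$ nor $-$.

Now fix a configuration. A N\'eel bond contributes $\eta$ to Eq.~(\ref{diag}) and has one hop, so
its balance is zero in the first case of Eq.~(\ref{cost}). In the second case we pass its deficit,
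which is less than $1$, to the adjacent $(--)$ bond. In the third case the deficit is
$t=2\lambda^2-\eta=\frac{14}{9}\lambda^2$. The bond then adjoins a $(++)$ bond, a bond with one
zero, or a chain end, and we pass the deficit there. At most one deficit passes through each
nonzero spin. The remaining balances are bounded in Table~\ref{tab}.

\begin{table}[h]
\caption{Lower bounds on the contributions to Eq.~(\ref{diag}) after all costs are subtracted.
A \emph{virtual pair} is a run of exactly two zeros between opposite nonzero spins.}
\label{tab}
\begin{ruledtabular}
\begin{tabular}{ll}
Object & Balance\\ \hline
bond $(++)$ & $2-h+\eta-2t$\\
bond $(--)$ & $h+\eta$\\
bond between $\pm$ and $0$ & $f_\pm=1\mp h/2+\eta-\lambda-t$\\
bond $(00)$ in a virtual pair & $1+\eta-9/4-\lambda^2$\\
any other bond $(00)$ & $\eta$\\
end spin $+$, $0$, $-$ & $-t$, \ $h/2$, \ $h-t$
\end{tabular}
\end{ruledtabular}
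\end{table}

A virtual pair and its two bordering bonds have a total balance of at least
$\frac34-2\lambda-\frac{25}{9}\lambda^2>0$. In the stated field range,
$f_+-t\ge\frac23\lambda-\frac83\lambda^2\ge0$, while $f_-$ and $h/2$ also exceed $t$. Any other
maximal run of zeros therefore contributes at least $2t$ together with its two borders, whether
these are bonds or chain ends. A bond $(++)$, a bond $(--)$ and an end spin $-$ also contribute at
least $2t$ each.

The only negative terms left are the end spins $+$, which contribute at least $-2t$ in total. The
total balance can thus be negative only if both end spins are $+$, the nonzero spins alternate,
and all zeros belong to virtual pairs. Such a configuration has odd $n$ and $M=1$. This proves
Eq.~(\ref{rest}).

To combine the two bounds, define
\begin{equation}
\omega(n,M)=E_n(M)+(n-1)\kappa-h(M-1),
\end{equation}
and note that $\kappa-1-\eta\ge\lambda^2/18$. For $1\le h\le2-\frac{10}{3}\lambda$,
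Eqs.~(\ref{odd}) and (\ref{rest}) give
\begin{equation}
\begin{gathered}
\omega(0,0)=h-\kappa,\qquad \omega(1,1)=\omega(3,1)=0,\qquad
\omega(n,M)>0\ \ \mbox{for all other fragments with }n\le3,\\
\omega(n,M)\ge(n-3)\lambda^2/24\ \ \mbox{for all } n\ge4 \mbox{ and all } M.
\end{gathered}
\label{main}
\end{equation}

\section{Almost Ising-Heisenberg tetrahedral chain}
\label{sec:small}

The bound (\ref{main}) loses an energy proportional to $n$, so it cannot decide the competition
between trimers and very long fragments. Two further estimates do so for small $\lambda$. The
first concerns the boundary energy $B_n=E_n-ne$. For all sufficiently small $\lambda>0$,
\begin{equation}
B_n>B_3\qquad\mbox{for every } n\ge5 .
\label{bound}
\end{equation}
The second states that, for any fixed $0<h_*<2$ and all sufficiently small $\lambda$,
\begin{equation}
E_n(M)-h_*M\ge ne-1\qquad\mbox{for every } n\ge1 \mbox{ and every } M.
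\label{gap}
\end{equation}

To prove Eq.~(\ref{bound}), we reduce it to chains of at most eight sites by the reflection
argument of Refs.~\cite{kls,lieb}. Cut a chain into parts of $a$ and $b$ sites, and rotate the
right part by $\pi$ about the $y$ axis. The connecting bond becomes $-\sum_CC\otimes C$, where $C$
runs over the real matrices $\hat S^z$, $\sqrt\lambda\,\hat S^x$ and $i\sqrt\lambda\,\hat S^y$. Let
$\sum_\mu c_\mu|L_\mu\rangle|R_\mu\rangle$, $c_\mu\ge0$, be the real Schmidt decomposition of a
ground state, and let $C^L_{\mu\nu}$ and $C^R_{\mu\nu}$ be the matrix elements of $C$ between the
Schmidt vectors. Then
\begin{equation}
2\langle C\otimes C\rangle=2\sum_{\mu\nu}c_\mu c_\nu C^L_{\mu\nu}C^R_{\mu\nu}
\le\sum_{\mu\nu}c_\mu c_\nu\big[(C^L_{\mu\nu})^2+(C^R_{\mu\nu})^2\big].
\end{equation}
Taking $\sum_\mu c_\mu|L_\mu\rangle|L_\mu\rangle$ and $\sum_\mu c_\mu|R_\mu\rangle|R_\mu\rangle$ as
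trial states for the two mirror-doubled chains, we obtain
\begin{equation}
2E_{a+b}\ge E_{2a}+E_{2b}.
\label{rp}
\end{equation}
The choice $a=k-1$, $b=k+1$ shows that $E_{2k}$ is concave in $k$. Its increments therefore
decrease to $2e$, and $B_{2k}$ is non-decreasing. Using also $a=3$, $b=n-3$ in Eq.~(\ref{rp}), we
conclude that
\begin{equation}
e\le\tfrac12(E_8-E_6),\qquad B_n\ge\tfrac12(B_6+B_{2n-6})\ge B_6\quad(n\ge6).
\label{red}
\end{equation}

It remains to treat $n=5$ and $6$, for which ordinary perturbation theory of finite matrices is
sufficient. The two N\'eel states do not mix for odd $n$, and first mix at order $\lambda^n$ for
even $n$. For $n\ge5$ we may thus use the non-degenerate Ising expansion \cite{sing} through fourth
order. Odd orders vanish.

A pair hop out of a N\'eel state costs the Ising energy $\Delta=2$ on an end bond and $\Delta=3$
on an inner bond. Two hops on the same bond cost $2\Delta-2$. Two hops on different bonds cost
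$\Delta+\Delta'-r$, where $r=2$ if the bonds share a site, $r=1$ if one bond lies between them,
and $r=0$ otherwise. Each bond and each pair of bonds accordingly contribute
\begin{equation}
-\frac{\lambda^2}{\Delta}+\lambda^4\Big[\frac1{\Delta^3}-\frac{1}{\Delta^2(2\Delta-2)}\Big]
\qquad\mbox{and}\qquad
-\frac{\lambda^4\,r\,(\Delta+\Delta')}{(\Delta\Delta')^2(\Delta+\Delta'-r)} .
\end{equation}
The fourth-order coefficients add up to
$\frac{n-3}{108}-\frac{5}{27}-\frac{n-4}{27}-\frac{5}{72}-\frac{2(n-5)}{135}$. Subtracting
$E_3=-2-\lambda^2-\frac14\lambda^4+O(\lambda^6)$, we find for each fixed $n\ge5$
\begin{equation}
E_n-E_3=(n-3)\bar e+\frac{67}{1080}\lambda^4+O(\lambda^6),\qquad
\bar e=-1-\frac{\lambda^2}{3}-\frac{23}{540}\lambda^4 .
\label{pt}
\end{equation}
Equation~(\ref{red}) now gives $e\le\bar e+O(\lambda^6)$. Both $B_5-B_3$ and $B_6-B_3$ are
therefore at least $\frac{67}{1080}\lambda^4+O(\lambda^6)$, and Eq.~(\ref{bound}) follows.

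To prove Eq.~(\ref{gap}), let $e(h)$ be the ground-state energy per site of the infinite spin-1
chain in the field $h$. Join copies of an $n$-site state of magnetization $M$ into a product
state. Each connecting bond has an expectation value of at most $1$, because its transverse part
averages to zero. Hence $ne(h)\le E_n(M)-hM+1$, and it suffices to show that $e(h_*)\ge e$. We do
this with space-time contours, a standard tool for weak quantum perturbations
\cite{kt,bku,dff}.

Take an open chain of $L$ sites and omit the hops on its first and last bonds. Write its diagonal
energy as $\sum_bV_b$, with $V_b=1+s_bs_{b+1}-hq_b$ and $q_b=\frac12(s_b+s_{b+1})$. Apart from the
added constant $1$, these boundary changes do not affect the energy per site. For $0\le h\le h_*$,
$V_b$ vanishes on N\'eel bonds and is at least $\gamma=1-h_*/2$ on all other bonds.

Let $Z(h)$ be the sum of all matrix elements of the corresponding operator
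$\exp(-\beta\hat H)$ in the rotated basis. By the Perron-Frobenius theorem, $-\beta^{-1}\ln Z(h)$
tends to the ground-state energy as $\beta\to\infty$. The Dyson series expresses $Z(h)$ as an
integral over histories in the time interval $[0,\beta]$. A history with $m$ hops has the positive
weight $\lambda^m\exp(-\int\sum_bV_b)$.

Put $\beta=K\tau$ and divide the space-time rectangle into closed cells, each one bond wide and of
duration $\tau$. A cell is \emph{good} if its bond stays in one N\'eel state, and it then has the
sign $(-1)^bs_b$. Good cells that touch, even at a corner, have equal signs. A \emph{contour} is a
connected component of the remaining cells, together with the history on it. The weight of a
history is the product of the weights of its contours.

A hop on the bond $b$ changes only $q_{b-1}$ and $q_{b+1}$, by opposite amounts, and the three
cells involved belong to one contour. The sum of $q_b$ over a contour is thus constant in time. It
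vanishes unless the contour is \emph{spanning}, that is, touches both time boundaries. The weight
of a non-spanning contour is therefore independent of $h$ and invariant under spin reversal. On
spanning contours we replace each nonzero $V_b$ by $\gamma$. This can only increase their
weights, and it makes them invariant as well.

A spanning contour can be erased as follows. Since it is connected, each component of its
complement in the rectangle has a connected boundary, along which the good cells have a common
sign. Reverse all spins in the components where this sign is negative, and fill the contour with
the positive N\'eel pattern. All other contours keep their weights, and the original history is
determined by the new one together with the erased contour. The total weight $Z_k$ of the
histories with $k$ spanning contours thus obeys $Z_k\le\rho Z_{k-1}$, where $\rho$ is the total
weight of all possible single spanning contours.

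To estimate $\rho$, fix a support of $l$ cells. A cell with constant spins carries a factor of at
most ${\rm e}^{-\gamma\tau}$. Any other cell requires a hop, and one hop affects three cells. For
$\lambda\tau\le1$ the weight is therefore at most $\theta^l\tau^{-m}$, with
$\theta=\max\{{\rm e}^{-\gamma\tau},(\lambda\tau)^{1/3}\}$. Each cell has at most nine initial
states. At most two hops are available on a bond at any time, so the sum and integral of
$\tau^{-m}$ over all hops is at most ${\rm e}^{2l}$. Finally, at most $64^l$ connected sets of $l$
cells contain a given cell, as one sees by walking around a spanning tree. It follows that
\begin{equation}
\rho\le L\sum_{l\ge K}\big(576\,{\rm e}^2\theta\big)^l .
\end{equation}
Choose first $\tau$ large and then $\lambda$ small, independently of $L$, so that
$576\,{\rm e}^2\theta\le\frac12$. For large $\beta$ we then have $\rho\le\frac12$ and
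$Z(h_*)\le2Z_0\le2Z(0)$. Letting $\beta\to\infty$ and then $L\to\infty$ gives $e(h_*)\ge e$, which
proves Eq.~(\ref{gap}).

\section{Results and discussion}
\label{sec:res}

\subsection{Ground-state phase diagram}

Let $|{\rm s}\rangle$ denote a rung singlet. The singlet-dimer (SD), staggered-bond (SB) and
ferromagnetic (FM) states of Ref.~\cite{srvl} remain eigenstates for all $\lambda$. They are
joined by the singlet-trimer (ST) state. The four eigenvectors and their energies per rung are
\begin{equation}
\begin{aligned}
|{\rm SD}\rangle&=|{\rm s}\rangle^{\otimes N}, & \varepsilon_{\rm SD}&=0,\\
|{\rm ST}\rangle&=\big(|\chi_+\rangle|{\rm s}\rangle\big)^{\otimes N/4}, &
\varepsilon_{\rm ST}&=(3J-2\kappa-h)/4,\\
|{\rm SB}\rangle&=\big(|{+}\rangle|{\rm s}\rangle\big)^{\otimes N/2}, &
\varepsilon_{\rm SB}&=(J-h)/2,\\
|{\rm FM}\rangle&=|{+}\rangle^{\otimes N}, & \varepsilon_{\rm FM}&=1+J-h .
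\end{aligned}
\end{equation}
The superantiferromagnetic (SA) state of Ref.~\cite{srvl} continues into the zero-field ground
state of the all-triplet sector, with $\varepsilon_{\rm SA}=J+e$. The main result has two parts.

\medskip\noindent
\textbf{(A)} \emph{Let $0<\lambda\le1/4$ and $J\ge4\lambda$. The ground state is FM for $h>J+2$,
and SB for $\max\{J,2\kappa-J\}<h<J+2$. If $J<\kappa$, it is the fourfold degenerate ST state
throughout the non-empty interval}
\begin{equation}
\max\big\{3J-2\kappa,\ 2\kappa-J-\lambda^2/6\big\}<h<2\kappa-J .
\label{window}
\end{equation}
\emph{If $J>\kappa-\lambda^2/24$, it is SD for $0\le h<\min\{J,3J-2\kappa\}$, so that all fields
are covered.}

\medskip\noindent
\textbf{(B)} \emph{For every $j>0$ there is a $\lambda_0(j)>0$ such that, for
$0<\lambda<\lambda_0(j)$, all $J\ge j$ and all $h\ge0$, the ground-state energy per rung is exactly}
\begin{equation}
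\min\{\varepsilon_{\rm SD},\varepsilon_{\rm SA},\varepsilon_{\rm ST},
\varepsilon_{\rm SB},\varepsilon_{\rm FM}\}.
\label{five}
\end{equation}

The proofs use two elementary facts. All excess energies are affine in $(J,h)$, so the stability
region of each state is convex. Moreover, the ground-state energy does not increase with $h\ge0$,
so a non-magnetic ground state remains a ground state at all lower fields.

To prove (A), put $x=2\kappa-J-h$. With $\varepsilon=\varepsilon_{\rm ST}$, Eq.~(\ref{excess})
becomes
\begin{equation}
\Omega(n,M)=\omega(n,M)-\frac{n-3}{4}\,x .
\label{om}
\end{equation}
In the closure of the interval (\ref{window}) we have $0\le x\le\lambda^2/6$ and
$\kappa-\frac34x\le h\le2\kappa-4\lambda$. By Eq.~(\ref{kb}) these fields lie in the range of
Eq.~(\ref{main}), which gives $\Omega\ge0$ for all $n\ge1$. In addition,
$\Omega(0,0)=(h-3J+2\kappa)/4\ge0$. Inside the interval, $\Omega$ vanishes only for
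$(n,M)=(3,1)$ and grows at least linearly with $n$. The four translates of the ST state are thus
the only ground states for large $N$. They are degenerate with SB at $h=2\kappa-J$. For
$J>\kappa-\lambda^2/24$ the lower end of the interval is $h=3J-2\kappa$, where they are degenerate
with SD.

For $J\ge\kappa$ and $h=J$, the excess energy over SD and SB is $E_n(M)+J(n-M)$. This is at least
$E_n(M)+\kappa(n-M)$, which equals $\omega(n,M)$ at $h=\kappa$ and is non-negative. Both states
are therefore ground states on this line.

At $h=J+2$, the excess energy over SB and FM is $1$ for $n=0$ and $E_n(M)-(n-1)+h(n-M)$ otherwise.
Assign to each bond its exchange energy minus one, plus $\frac h2(2-s_i-s_{i+1})$. The terms left
over at the two ends are non-negative. The bond operator vanishes on $|{+}{+}\rangle$. Its lowest
eigenvalues at the bond magnetizations $1$ and $0$ are $\frac h2-1-\lambda$ and
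$h-\frac12(3+\sqrt{1+8\lambda^2})$. Both are positive for $J>2\lambda$, as are those at negative
magnetization. Hence SB and FM are ground states at $h=J+2$, and only fully polarized fragments
have zero excess there. Convexity gives the SB interval, and FM persists at higher fields because
it has the largest magnetization. This proves (A).

To prove (B), we may assume $4\lambda\le j<1$. The SA and ST energies cross at $x=w$, where
\begin{equation}
w=4(\kappa+e)\ge\lambda^2/6
\label{w}
\end{equation}
by Eq.~(\ref{odd}). Consider the segment $j\le J\le-e$ of this line. On it,
$B_3\le h\le B_3-e-j$, and Eq.~(\ref{om}) reads
\begin{equation}
\Omega(n,M)=E_n(M)-ne-B_3-h(M-1).
\end{equation}
As $\lambda\to0$, we have $e\to-1$ and $B_3\to1$, so the field range tends to $[1,2-j]$. The
following four cases show that $\Omega\ge0$ for small $\lambda$.

(i) One has $\Omega(0,0)=h-B_3\ge0$, $\Omega(1,1)=w/2>0$ and $\Omega(3,1)=0$.

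(ii) For the finitely many other fragments with $n\le4$, $\Omega$ tends to the minimum of
Eq.~(\ref{diag}) with $\eta=0$ at the given $M$. For $0<h<2$ that expression is positive except on
the configurations ${+}{-}\cdots{-}{+}$. Hence $\Omega>0$ by continuity.

(iii) For $n\ge5$ and $M\le1$, Eq.~(\ref{bound}) gives $\Omega\ge B_n-B_3>0$.

(iv) For $n\ge5$ and $M\ge2$, Eq.~(\ref{gap}) with $h_*=2-j/4$ gives
\[
\Omega\ge(h_*-h)M+h-1-B_3\ge2h_*-h-1-B_3\ge j/2-o(1)>0 .
\]

Thus SA and ST are both ground states along the segment. By the proof of (A), ST is also a ground
state on the line $x=0$ for $j\le J\le\kappa$. By convexity it is a ground state in the whole
quadrilateral spanned by these two segments. The side joining $(J,h)=(-e,B_3)$ to
$(\kappa,\kappa)$ lies on the SD-ST line $h=3J-2\kappa$. Below the quadrilateral the ground state
is therefore SA for $J<-e$ and SD for $J>-e$. The rest of the region $J\ge j$ is covered by (A),
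which completes the proof.

\subsection{Magnetization process}

Let us restore $J_1$. For $J\ge\kappa J_1$, the normalized magnetization jumps from $0$ to
$\frac12$ at $h=J$, and from $\frac12$ to $1$ at $h=J+2J_1$. For $J<\kappa J_1$,
Eq.~(\ref{five}) gives the sequence $0\to\frac14\to\frac12\to1$, with jumps at
\begin{equation}
h_{c1}=\max\{3J-2\kappa J_1,\ (2\kappa-w)J_1-J\},\qquad
h_{c2}=2\kappa J_1-J,\qquad h_{c3}=J+2J_1 .
\end{equation}
The fields $h_{c2}$ and $h_{c3}$ are exact in the whole range of (A). The field $h_{c1}$ is exact
in the range of (B), and for all $\lambda\le1/4$ if $J/J_1>\kappa-\lambda^2/24$. As an example of
the explicit bound, $\lambda=1/4$ gives $\kappa\approx1.0317$. For $J=J_1$ the one-quarter plateau
then covers at least $1.053<h/J_1<1.063$.

Above the SA phase the plateau has the width $wJ_1$, independently of $J$. The cluster
decomposition gives $e\ge E_n/(n-1)$, which by Eq.~(\ref{pt}) equals
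$-1-\frac{n}{3(n-1)}\lambda^2+O(\lambda^4)$ for each fixed $n\ge5$. Together with the upper bound
(\ref{red}), this yields $e=-1-\lambda^2/3+o(\lambda^2)$ and
\begin{equation}
w=\tfrac23\lambda^2+o(\lambda^2).
\end{equation}

\subsection{Bipartite entanglement}

In a state of definite magnetization, the concurrence \cite{woot} of two spins is
${\cal C}=2\max\{0,|z|-\sqrt{P_{\uparrow\uparrow}P_{\downarrow\downarrow}}\}$. Here
$z=\langle\hat\sigma^+\hat\sigma'^-\rangle$, and $P_{\uparrow\uparrow}$ and
$P_{\downarrow\downarrow}$ are the probabilities of the two parallel configurations.

For an end rung of the trimer, this gives ${\cal C}=\max\{0,p_0-2\sqrt{p_+p_-}\}$. For the central
rung it gives $\max\{0,2(u^2-\sqrt6\,v)/{\cal N}\}$. Both vanish, because Eq.~(\ref{kb}) implies
$u^2+4v^2<2v$. Only the singlet rungs contribute, so the mean intra-rung concurrence of the ST
phase is exactly $\frac14$. Along the sequence SD-ST-SB-FM it takes the non-monotonic series of
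values $1,\frac14,\frac12,0$.

The ST phase also has entanglement between different rungs, which is absent in the
Ising-Heisenberg chain. For two spins on adjacent rungs of one trimer, Eq.~(\ref{chi}) gives
$|z|=u(1+3v)/(2{\cal N})$, $P_{\uparrow\uparrow}=3(u^2+4v^2)/(4{\cal N})$ and
$P_{\downarrow\downarrow}=u^2/(4{\cal N})$. Their concurrence is
\begin{equation}
{\cal C}'=\frac{u}{\cal N}\Big[1+3v-\frac{\sqrt3}{2}\sqrt{u^2+4v^2}\Big]
=\frac\lambda2+O(\lambda^2).
\end{equation}

\subsection{Residual entropy}

The enhanced magnetocaloric effect reported in Ref.~\cite{srvl} comes from the macroscopic
degeneracy at the critical fields. At a phase boundary, fragments of zero excess energy can be
arranged in any order. The number of arrangements grows as $y^N$, where $\sum y^{-(n+1)}=1$ and
the sum runs over these fragments. The ground-state entropy per rung is $k_{\rm B}\ln y$.

On the ST-SB boundary, $y^{-2}+y^{-4}=1$, and the entropy is
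$\frac12k_{\rm B}\ln\frac{1+\sqrt5}{2}$. On the SD-ST boundary, $y^{-1}+y^{-4}=1$ and
$y\approx1.380$. At the triple point $J=h=\kappa J_1$, one has $y^{-1}+y^{-2}+y^{-4}=1$ and
$y\approx1.755$. On the SA-ST boundary only the trimer has zero excess, so no such entropy arises.
The SA-SB transition of the Ising-Heisenberg chain, with the entropy $\frac12k_{\rm B}\ln2$, thus
splits into two transitions, and only the upper one keeps a part of this degeneracy.

\section{XXZ vs.\ Ising-Heisenberg and Heisenberg tetrahedral chain}
\label{sec:comp}

As $\lambda\to0$, one has $\kappa\to1$ and $w\to0$, and Eq.~(\ref{five}) reduces to the phase
diagram of Ref.~\cite{srvl}. The ST phase collapses onto the SA-SB line $h=2J_1-J$, where all odd
fragments ${+}{-}\cdots{-}{+}$ are degenerate. Quantum fluctuations lift this degeneracy in two
steps. At second order an end bond gains $\lambda^2J_1/2$ and an inner bond only
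$\lambda^2J_1/3$. This favors the trimer, which has end bonds only. All odd fragments with
$n\ge3$ are then still degenerate at the lower edge of the plateau, which would leave room for
further plateaux at $\frac16,\frac18,\dots$ Equation~(\ref{bound}) rules out all of them for small
$\lambda$.

The result (A) also fixes the range in which the Ising-Heisenberg solution is exact. For
$J\ge\kappa J_1$, the two models have the same ground states and critical fields. For
$J<\kappa J_1$, the ST state lies strictly below the SB state in the interval
$\max\{J,2J_1-J\}<h<2\kappa J_1-J$, where SB is the ground state at $\lambda=0$. For
$0<\lambda\le1/4$, the two models therefore agree at all fields if and only if
$J_1/J\le1/\kappa$. This threshold exceeds $0.968$, compared with $0.5$ at the isotropic point.

At $\lambda=1$, the ST state is still an exact eigenstate, with $\kappa=3/2$. It could be a ground
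state only for $J\le\frac32J_1$. The numerical results of Ref.~\cite{hmt} show that the gapless
all-triplet phase already separates SD from SB below $J\approx1.58J_1$, and they contain no
one-quarter plateau. The new phase thus cannot be inferred from either limiting model.

\section{Conclusion}
\label{sec:conc}

The exact ground-state solution of the Ising-Heisenberg tetrahedral chain has been extended to a
family of fully quantum XXZ chains. For $0<\lambda\le1/4$ we have proved the existence of a
one-quarter plateau, given its wave function, upper critical field and concurrences in closed
form, and found the exact limit of validity of the Ising-Heisenberg ground states. For
sufficiently small $\lambda$ we have proved that the phase diagram at $J\ge jJ_1$ consists of
exactly five phases.

Several questions remain open. The threshold $\lambda_0(j)$ has not been estimated, and the SA
boundaries involve the spin-1 chain energy $e$, which is not known in closed form. The value $1/4$
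is a limit of the estimates in Sec.~\ref{sec:model}, so the anisotropy at which the plateau closes
is still to be found. The finite-temperature solution of Ref.~\cite{srvl} has not been extended to
$\lambda>0$.

\end{document}
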